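\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\iO}{\int_\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\title{The anisotropic Cahn--Hilliard equation\\ with degenerate mobility:\\[0.5ex]
Existence by a single Galerkin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Garcke, Knopf and Signori on the existence of weak solutions to the anisotropic Cahn--Hilliard equation with degenerate mobility. The flux law is divided by the mobility and then projected onto trigonometric polynomials. For the resulting ordinary differential equation, one test function yields all a priori bounds, and one passage to the limit yields the solution. No existence or regularity theory for non-degenerate equations is used. We obtain every assertion of the original theorem except the square integrability of $\psi'(\ph)$, where $\psi$ is the potential. We show that this assertion is false in general, and we prove it under an additional condition.
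\end{abstract}

\section{Introduction}

Phase separation in a crystalline binary mixture can be described by an order parameter $\ph$ with values in $[-1,1]$ and the free energy
\[
\iO A(\nabla\ph)+\iO\psi(\ph).
\]
The two-homogeneous function $A$ encodes how the energy of an interface depends on its orientation, and $\psi$ is a double-well potential. The associated conserved gradient flow is the anisotropic Cahn--Hilliard equation, see Taylor and Cahn \cite{TC}. Mobilities $b$ that vanish in the pure phases $\ph=\pm1$ are of particular interest, since they formally lead to motion by surface diffusion in the sharp interface limit \cite{CEN,GKNZ}.

For $A(p)=\frac12|p|^2$, Elliott and Garcke \cite{EG} constructed weak solutions with degenerate mobility. They combined the energy estimate with an estimate for the entropy $\iO\Phi(\ph)$, where $\Phi''=1/b$, a device that goes back to Bernis and Friedman \cite{BF}. Anisotropic energies were treated in \cite{GKNZ,GKW} for positive mobilities, and in \cite{Dz} for a degenerate mobility and a special weak anisotropy. The general result on the torus is due to Garcke, Knopf and Signori \cite{GKS}. Their proof has two layers. They regularize the mobility, the potential and the initial datum, and solve the regularized equation by the existence and $H^2$-regularity theory of \cite{GKNZ,GKW}. They then derive energy and entropy estimates for these weak solutions and remove the regularization. The recent work \cite{CGR} on a singular gradient energy also builds on a non-degenerate theory. Variational constructions are available for linear or concave mobilities: see \cite{LMS,MP} for isotropic energies, and Elbar and Poiatti \cite{EP} for an anisotropic energy with linear mobility. The mobilities admitted in \cite{GKS} need not be concave.

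The purpose of this paper is to dispense with the intermediate partial differential equation. The usual Galerkin scheme cannot do this, because the entropy estimate requires the test function $\Phi'(\ph)$, which does not lie in the Galerkin space. We therefore keep the flux $J$ as an unknown and discretize the equations in the form
\begin{equation}\label{idea}
\dt\ph+\dv J=0,\qquad \frac{J}{b(\ph)}=-\nabla\mu ,
\end{equation}
where $\mu$ is the chemical potential. The energy estimate now comes from testing the second equation with $J$, and the entropy estimate from testing it with $\nabla\ph$. \emph{Both are trigonometric polynomials whenever $\ph$ and $J$ are.} Hence both estimates hold in finite dimensions, where $\ph$ is smooth and no regularity theory is needed. If frequencies up to $N$ are kept and $b$ is replaced by $b+1/N$, the limit $N\to\infty$ leads directly to the degenerate equation.

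Several ingredients are borrowed. The weak formulation and the treatment of the set $\{|\ph|=1\}$ come from \cite{EG}. The coercivity inequality \eqref{coercive} is the key estimate of \cite{GKS}; we need it only for smooth functions and prove it below. The form \eqref{idea} is familiar from Onsager's principle and from mixed methods, see \cite{CLX,WST} for discretizations with a flux unknown. Schemes that retain the entropy estimate by suitably averaging $1/b$ were introduced for thin films by Gr\"un and Rumpf \cite{GR} and by Zhornitskaya and Bertozzi \cite{ZB}, and ours may be seen as a spectral relative of theirs. A combined energy--entropy estimate is used in \cite{FG}, and a shift of the mobility tied to the approximation parameter appears in \cite{MP}. Our contribution is the observation that the Fourier--Galerkin form of \eqref{idea} carries the whole existence proof. We are not aware of an earlier use of it for this purpose.

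We now state the problem. Let $\Omega$ be a flat torus, let $T>0$ and set $Q:=\Omega\times(0,T)$. With the interface parameter normalized to one as in \cite{GKS}, we consider
\begin{subequations}\label{sys}
\begin{alignat}{2}
&\dt\ph=\dv\big(b(\ph)\nabla\mu\big)&\qquad&\text{in }Q,\\
&\mu=-\dv A'(\nabla\ph)+\psi'(\ph)&&\text{in }Q,\\
&\ph(0)=\ph_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}

Section~\ref{sec:pre} contains the hypotheses and the standard facts we use. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. The Appendix is not needed for that proof. It shows that one assertion in \cite[Theorem~3.1]{GKS}, namely $\psi'(\ph)\in L^2(Q)$, can fail.

\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions}

Our hypotheses are those of \cite{GKS}.
\begin{enumerate}[label=(A\arabic*),topsep=0ex]
\item\label{A1} $\Omega$ is a box in $\R^d$ with opposite faces identified. The dimension $d\ge1$ and the time $T>0$ are arbitrary.

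\item\label{A2} $A\in C^{1,1}(\R^d)$ is positively two-homogeneous and positive away from the origin, and its gradient $A'$ is strongly monotone. Thus there are constants $A_0,A_1,c_A,L>0$ such that, for $p,q\in\R^d$,
\begin{gather}
A_0|p|^2\le A(p)\le A_1|p|^2,\notag\\
\big(A'(p)-A'(q)\big)\cdot(p-q)\ge c_A|p-q|^2,\qquad |A'(p)-A'(q)|\le L|p-q|.\label{mono}
\end{gather}

\item\label{A3} $\psi=\psi_1+\psi_2$, where $\psi_2\in C^2([-1,1])$, $\psi_1\in C^0([-1,1])\cap C^2((-1,1))$, and
\[
\psi_1''(r)=(1-r^2)^{-m}F(r)\quad\text{for }|r|<1,
\]
with an exponent $m\ge1$ and a nonnegative function $F\in C^1([-1,1])$.

\item\label{A4} With the same $m$ and a positive function $B\in C^1([-1,1])$,
\[
b(r)=(1-r^2)^mB(r)\quad\text{for }|r|\le1,\qquad b(r)=0\quad\text{for }|r|>1.
\]
\end{enumerate}

The entropy density is defined on $(-1,1)$ by $\Phi''=1/b$ and $\Phi(0)=\Phi'(0)=0$. At $\pm1$, the functions $\Phi$ and $\psi'$ are given by their one-sided limits. These exist by the convexity of $\Phi$ and $\psi_1$, but may be infinite.

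The potential enters the weak formulation only through the product $b\psi''$. We denote by $g$ its extension to $\R$ given by
\[
g:=FB+b\psi_2''\quad\text{on }[-1,1],\qquad g(r):=g(\pm1)\quad\text{for }\pm r>1.
\]
This function is bounded and continuous. With $\lambda:=\max|\psi_2''|$ and $K:=1+\max|g|$, we have
\begin{equation}\label{g}
g\ge-\lambda b\qquad\text{and}\qquad 1\le K+g\le 2K\qquad\text{on }\R.
\end{equation}

\subsection{Notation and standard tools}

All functions are periodic in space, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We use the same symbols for spaces of scalar and of vector-valued functions.

For $N\in\mathbb N$, let $V_N$ be the span of the real eigenfunctions of $-\Delta$ with eigenvalue at most $N^2$. This is a finite-dimensional space of trigonometric polynomials, and it is invariant under differentiation. The $L^2$-orthogonal projection $P_N$ onto $V_N$, applied componentwise to vector fields, commutes with derivatives and converges strongly to the identity in $H^1(\Omega)$. By Parseval's identity,
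\begin{equation}\label{tail}
N\|f-P_Nf\|\le\|\nabla(f-P_Nf)\|\le\|\nabla f\|\qquad\text{for }f\in H^1(\Omega).
\end{equation}

Besides Peano's theorem and Gronwall's lemma, we use two standard facts.

\emph{Chain rule} \cite[Lemma~7.7 and Theorem~7.8]{GT}. If $v\in H^1(\Omega)$, then $\nabla v=0$ a.e.\ on $\{|v|=1\}$. Since $b$ is continuous and piecewise $C^1$ with bounded derivative, $b(v)\in H^1(\Omega)$ and $\nabla b(v)=b'(v)\nabla v$, where we set $b'(\pm1):=0$.

\emph{Aubin--Lions lemma} \cite[Section~8, Corollary~4]{Simon}. Let $X\subset Y\subset Z$ be continuously embedded Banach spaces, the first embedding being compact. Consider a sequence whose time derivatives are bounded in $L^2(0,T;Z)$. If it is bounded in $L^2(0,T;X)$, it is relatively compact in $L^2(0,T;Y)$. If it is bounded in $L^\infty(0,T;X)$, it is relatively compact in $C^0([0,T];Y)$.

\section{Main result}\label{sec:main}

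\begin{theorem}\label{thm}
Let \ref{A1}--\ref{A4} hold, and let $\ph_0\in H^1(\Omega)$ satisfy $|\ph_0|\le1$ a.e.\ and $\Phi(\ph_0)\in L^1(\Omega)$. Then \eqref{sys} has a weak solution $(\ph,J,w)$ in the following sense.
\begin{enumerate}[label=\textnormal{(\roman*)},topsep=0ex]
\item We have $|\ph|\le1$ a.e.\ in $Q$, and
\begin{gather*}
\ph\in H^1(0,T;H^1(\Omega)^*)\cap C^0([0,T];L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\\
J\in L^2(Q;\R^d),\qquad w\in L^2(Q),\qquad A'(\nabla\ph),\ b(\ph)\in L^2(0,T;H^1(\Omega)).
\end{gather*}

\item We have $\ph(0)=\ph_0$. For almost every $t\in(0,T)$, the identities
\begin{subequations}\label{wf}
\begin{align}
\langle\dt\ph,\zeta\rangle_{H^1(\Omega)}&=\iO J\cdot\nabla\zeta,\label{wf1}\\
\iO J\cdot\eta&=\iO w\dv\big(b(\ph)\eta\big)-\iO (b\psi'')(\ph)\,\nabla\ph\cdot\eta,\label{wf2}\\
\iO w\,\xi&=\iO A'(\nabla\ph)\cdot\nabla\xi\label{wf3}
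\end{align}
\end{subequations}
are valid for all $\zeta,\xi\in H^1(\Omega)$ and all $\eta\in H^1(\Omega;\R^d)\cap L^\infty(\Omega;\R^d)$.
\end{enumerate}
This solution has the following additional property.
\begin{enumerate}[label=\textnormal{(\roman*)},start=3,topsep=0ex]
\item $\sup_{t\in[0,T]}\iO\Phi(\ph(t))<\infty$. In particular, $\psi'(\ph)\in L^\infty(0,T;L^2(\Omega))$ whenever
\begin{equation}\label{extra}
|\psi'|^2\le C(1+\Phi)\quad\text{on }(-1,1)\text{ for some constant }C.
\end{equation}
\end{enumerate}
\end{theorem}

The hypothesis $\psi(\ph_0)\in L^1(\Omega)$ of \cite{GKS} holds automatically, as $\psi$ is bounded. Items (i) and (ii) contain all conclusions of \cite[Theorem~3.1]{GKS} but one: there, $\psi'(\ph)\in L^2(Q)$ is listed without any condition such as \eqref{extra}. That property plays no role in \eqref{wf}, and the proof in \cite{GKS} provides it only for the approximate solutions. It cannot be proved in the stated generality, since it is false, for instance, for the logarithmic potential with $b(r)=1-r^2$ and $\ph_0\equiv1$. In the Appendix we show that \eqref{extra} is exactly the right condition when $m<2$, and that it always holds when $m\ge4$.

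\section{Existence of a weak solution}\label{sec:proof}

This section contains the complete proof of Theorem~\ref{thm}. The letter $C$ stands for constants that do not depend on $N$.

\subsection{Approximation scheme}

Set $b_N:=b+1/N$. We look for $\ph_N(t)\in V_N$ and $J_N(t)\in V_N^d$ such that $\ph_N(0)=P_N\ph_0$ and
\begin{subequations}\label{gal}
\begin{align}
\dt\ph_N+\dv J_N&=0,\label{gal1}\\
\iO\frac{\big(J_N+g(\ph_N)\nabla\ph_N\big)\cdot\xi}{b_N(\ph_N)}&=\iO w_N\dv\xi\qquad\text{for all }\xi\in V_N^d.\label{gal2}
\end{align}
\end{subequations}
Here $w_N:=-\dv A'(\nabla\ph_N)$, which is a bounded function of $x$ because $A'(\nabla\ph_N)$ is Lipschitz continuous.

The right-hand side of \eqref{gal2} equals $\iO A'(\nabla\ph_N)\cdot\nabla\dv\xi$. Hence \eqref{gal2} is a linear system for $J_N$ whose matrix is positive definite and whose data depend continuously on $\ph_N\in V_N$. It determines $J_N$ as a continuous function of $\ph_N$. As $\dv J_N\in V_N$, equation \eqref{gal1} is then an ordinary differential equation in $V_N$ with a continuous right-hand side. By Peano's theorem it has a maximal $C^1$ solution. This solution extends to $[0,T]$ provided it stays bounded, which will follow from \eqref{bound}.

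\subsection{Uniform bounds}

We begin with the anisotropic term. The Lipschitz field $a_N:=A'(\nabla\ph_N)$ is differentiable almost everywhere. At a point $x$ of differentiability, apply \eqref{mono} with $p=\nabla\ph_N(x+he_j)$ and $q=\nabla\ph_N(x)$. Letting $h\to0$ gives
\begin{equation}\label{pointwise}
\partial_ja_N\cdot\partial_j\nabla\ph_N\ge c_A|\partial_j\nabla\ph_N|^2,
\qquad|\partial_ja_N|\le L|\partial_j\nabla\ph_N|.
\end{equation}
Two integrations by parts now yield
\begin{equation}\label{coercive}
-\iO w_N\Delta\ph_N=-\iO a_N\cdot\nabla\Delta\ph_N
=\sum_{j=1}^d\iO\partial_ja_N\cdot\partial_j\nabla\ph_N\ge c_A\|D^2\ph_N\|^2.
\end{equation}

Next, define $H_N\in C^2(\R)$ by
\[
H_N''=\frac{K+g}{b_N},\qquad H_N(0)=H_N'(0)=0.
\]
This single function plays the role of $\psi+K\Phi$. By \eqref{g}, we have $0<H_N''\le2KN$ on $\R$, $H_N''\le 2K\Phi''$ on $(-1,1)$, and $H_N''\ge N$ outside $(-1,1)$. Therefore
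\begin{equation}\label{H}
H_N(r)\ge\frac N2(|r|-1)_+^2,\qquad |H_N'(r)|\le2KN|r|,\qquad H_N\le2K\Phi\ \text{ on }[-1,1].
\end{equation}

We test \eqref{gal2} with
\[
\xi=J_N+K\nabla\ph_N\in V_N^d.
\]
By \eqref{gal1}, $\dv\xi=-\dt\ph_N+K\Delta\ph_N$. Thus \eqref{gal2} becomes
\begin{multline*}
\iO\frac{|J_N|^2}{b_N(\ph_N)}+\iO H_N''(\ph_N)\nabla\ph_N\cdot J_N+K\iO\frac{g(\ph_N)}{b_N(\ph_N)}|\nabla\ph_N|^2\\
=-\ddt\iO A(\nabla\ph_N)+K\iO w_N\Delta\ph_N.
\end{multline*}
The second integral equals $-\iO H_N'(\ph_N)\dv J_N=\ddt\iO H_N(\ph_N)$. Using $g/b_N\ge-\lambda$ and \eqref{coercive}, we find that $\mathcal L_N:=\iO A(\nabla\ph_N)+\iO H_N(\ph_N)$ satisfies
\begin{equation}\label{main}
\ddt\mathcal L_N+\iO\frac{|J_N|^2}{b_N(\ph_N)}+Kc_A\|D^2\ph_N\|^2
\le K\lambda\|\nabla\ph_N\|^2\le\frac{K\lambda}{A_0}\,\mathcal L_N.
\end{equation}

The initial value is bounded independently of $N$. Indeed, $\iO A(\nabla P_N\ph_0)\le A_1\|\nabla\ph_0\|^2$, and the mean value theorem together with \eqref{H} and \eqref{tail} gives
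\begin{align*}
\iO H_N(P_N\ph_0)&\le\iO H_N(\ph_0)+2KN\iO\big(|\ph_0|+|P_N\ph_0|\big)\,|\ph_0-P_N\ph_0|\\
&\le2K\iO\Phi(\ph_0)+4K\|\ph_0\|\,\|\nabla\ph_0\|.
\end{align*}

Since $b_N\le C$, Gronwall's lemma applied to \eqref{main} shows that
\begin{equation}\label{bound}
\|\nabla\ph_N(t)\|^2+\iO H_N(\ph_N(t))+\int_0^t\Big(\|J_N\|^2+\|D^2\ph_N\|^2\Big)\le C
\end{equation}
for all $t\le T$ in the interval of existence. By \eqref{H}, this entails
\begin{equation}\label{excess}
\big\|(|\ph_N(t)|-1)_+\big\|^2\le C/N.
\end{equation}
In particular, $\ph_N(t)$ is bounded in $H^1(\Omega)$, so the solution exists on $[0,T]$. Moreover, \eqref{bound} bounds $\dt\ph_N=-\dv J_N$ in $L^2(0,T;H^1(\Omega)^*)$ and, by \eqref{pointwise}, it bounds $a_N$ in $L^2(0,T;H^1(\Omega))$.

\subsection{Passing to the limit}

\noindent\textbf{Compactness.}
By these bounds and the Aubin--Lions lemma, there is a subsequence along which
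\begin{alignat*}{2}
\ph_N&\to\ph&\quad&\text{weakly in }H^1(0,T;H^1(\Omega)^*)\cap L^2(0,T;H^2(\Omega)),\\
&&&\text{weakly-star in }L^\infty(0,T;H^1(\Omega)),\\
&&&\text{strongly in }C^0([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\text{ and a.e.\ in }Q,\\
J_N&\to J&&\text{weakly in }L^2(Q).
\end{alignat*}
It follows that $\ph(0)=\ph_0$, that \eqref{wf1} holds, and, by \eqref{excess}, that $|\ph(t)|\le1$ a.e.\ for every $t$. Since $A'$ is Lipschitz continuous, $a_N\to A'(\nabla\ph)$ strongly in $L^2(Q)$, and hence weakly in $L^2(0,T;H^1(\Omega))$. Therefore
\[
w_N\to w:=-\dv A'(\nabla\ph)\quad\text{weakly in }L^2(Q),
\]
and \eqref{wf3} holds. The chain rule gives $b(\ph)\in L^2(0,T;H^1(\Omega))$, which completes the proof of~(i).

\medskip\noindent\textbf{The flux identity.}
Let $f$ be either $g$ or $b'$. In both cases $f$ is bounded, and continuous on $\R\setminus\{\pm1\}$. We have
\[
|f(\ph_N)\nabla\ph_N-f(\ph)\nabla\ph|\le C|\nabla\ph_N-\nabla\ph|+|f(\ph_N)-f(\ph)|\,|\nabla\ph|.
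\]
The last term tends to zero a.e.\ in $Q$, because $\nabla\ph=0$ a.e.\ on $\{|\ph|=1\}$. By dominated convergence,
\begin{equation}\label{f}
f(\ph_N)\nabla\ph_N\to f(\ph)\nabla\ph\quad\text{strongly in }L^2(Q).
\end{equation}

Fix a smooth vector field $\eta$ on $\Omega\times[0,T]$, and put
\[
z_N:=b_N(\ph_N)\eta,\qquad\xi_N:=P_Nz_N.
\]
By the Lipschitz continuity of $b$ and \eqref{f} with $f=b'$, we have $z_N\to b(\ph)\eta$ strongly in $L^2(0,T;H^1(\Omega))$. The projections $P_N$ are contractions on this space and converge strongly to the identity, so $\xi_N$ has the same strong limit. Using $b_N\ge1/N$ and \eqref{tail}, we deduce
\[
\Big\|\frac{\xi_N}{b_N(\ph_N)}-\eta\Big\|_{L^2(Q)}
\le N\|\xi_N-z_N\|_{L^2(Q)}\le\|\nabla(\xi_N-z_N)\|_{L^2(Q)}\to0.
\]
Now insert $\xi=\xi_N(t)$ in \eqref{gal2} and integrate in time. On each side, a weakly convergent sequence in $L^2(Q)$ is paired with a strongly convergent one. In the limit we obtain
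\begin{equation}\label{limit}
\int_Q\big(J+g(\ph)\nabla\ph\big)\cdot\eta=\int_Qw\dv\big(b(\ph)\eta\big).
\end{equation}

In \eqref{limit}, take for $\eta$ the product of an arbitrary smooth function of time and a member of the countable trigonometric basis. This shows that, for $t$ outside a single null set, \eqref{wf2} holds for all trigonometric polynomials. A general $\eta\in H^1(\Omega)\cap L^\infty(\Omega)$ is the limit of its Fej\'er means, in $H^1(\Omega)$ and, along a subsequence, boundedly almost everywhere. Since $w\nabla b(\ph)\in L^1(\Omega)$ for almost every $t$, identity \eqref{wf2} carries over to such $\eta$. This proves~(ii).

\medskip\noindent\textbf{The entropy bound.}
The functions $H_N$ increase with $N$, and their limit is at least $\Phi$ on $[-1,1]$ because $K+g\ge1$. For fixed $M$ and all $N\ge M$, \eqref{bound} thus gives $\iO H_M(\ph_N(t))\le C$. We let $N\to\infty$ by Fatou's lemma and then $M\to\infty$ by monotone convergence. The result is $\iO\Phi(\ph(t))\le C$ for every $t$, which is (iii). Theorem~\ref{thm} is proved. \qed

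\section*{Appendix: On the integrability of $\psi'(\ph)$}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Here a weak solution means any triple with properties (i) and (ii) of Theorem~\ref{thm}, and an initial datum is called admissible if it satisfies the hypotheses of that theorem. Part (c) below shows that excluding constant initial data does not rescue the assertion $\psi'(\ph)\in L^2(Q)$.

\begin{proposition}
Let \ref{A1}--\ref{A4} hold.
\begin{enumerate}[label=\textnormal{(\alph*)},topsep=0ex]
\item Condition \eqref{extra} is satisfied if $\psi'$ is bounded or if $m\ge4$.
\item If $m<2$ and \eqref{extra} fails, there is an admissible initial datum for which no weak solution satisfies $\psi'(\ph)\in L^2(Q)$.
\item Let $d=1$, $m=15/8$, $B\equiv1$ and $\psi=\Phi$. If an admissible $\ph_0$ equals $1$ on an open interval $I$, then no weak solution satisfies $\psi'(\ph)\in L^2(Q)$.
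\end{enumerate}
\end{proposition}

\begin{proof}
(a) The first case is clear. As $\psi_1$ is convex and bounded, $|\psi'(r)|\le C(1-|r|)^{-1}$. For $m\ge4$ we have $\Phi''(r)\ge c(1-|r|)^{-4}$ with some $c>0$, and hence $(1-|r|)^{-2}\le C(1+\Phi(r))$.

(b) Since \eqref{extra} fails, $\psi'$ is unbounded, so $|\psi'(s)|=\infty$ for some $s\in\{-1,1\}$. For $m<2$ the function $\Phi$ is bounded, and thus $\ph_0\equiv s$ is admissible. By \eqref{wf1} with $\zeta\equiv1$, every weak solution has mean value $s$ at all times. Together with $|\ph|\le1$, this forces $\ph\equiv s$.

(c) These data satisfy \ref{A3} with $F\equiv1$ and $\psi_2\equiv0$, and $b\psi''\equiv1$. Let $(\ph,J,w)$ be a weak solution and set $u:=1-\ph\ge0$. By (i) and one-dimensional interpolation,
\[
\|\ph(t)-\ph_0\|_{L^\infty(\Omega)}\le C\|\ph(t)-\ph_0\|_{H^1(\Omega)^*}^{1/4}\|\ph(t)-\ph_0\|_{H^1(\Omega)}^{3/4}\le Ct^{1/8}.
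\]
On $I$ we therefore have $u\le Ct^{1/8}$ and
\[
u+b(\ph)+|b'(\ph)|\le Cu^{7/8}\le Ct^{7/64}.
\]
Choose $\chi\in C_c^\infty(I)$ with $\chi\ge0$ and $\iO\chi=1$, and let $y(t):=\iO u(t)\chi$. Then $y(0)=0$. From \eqref{wf1} with $\zeta=\chi$ and \eqref{wf2} with $\eta=\chi'$ we get
\[
y'=-\iO w\big(b'(\ph)\,\partial_x\ph\,\chi'+b(\ph)\chi''\big)+\iO u\chi''\le Ct^{7/64}\big(1+\|w(t)\|\big).
\]
The Cauchy--Schwarz inequality in time gives $y(t)\le Ct^{39/64}$. For $r$ close to $1$ we have $\psi'(r)\ge c(1-r)^{-7/8}$. Hence, for small $t$, Jensen's inequality yields
\[
\iO|\psi'(\ph(t))|^2\chi\ge c\iO u(t)^{-7/4}\chi\ge c\,y(t)^{-7/4}\ge c\,t^{-273/256},
\]
with positive constants $c$. The right-hand side is not integrable at $t=0$.
\end{proof}

\end{document}
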